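\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\Ao}{\mathscr{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tay}{\mathcal{T}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the optimal Schauder estimates for kinetic Kolmogorov
equations with time measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
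\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lucertini, Pagliarani and Pascucci on
well-posedness and intrinsic Schauder estimates for degenerate Kolmogorov equations whose
coefficients are H\"older continuous in space and measurable in time. The proof covers the whole
statement: general drift matrices, terminal data that may be merely bounded and continuous, and
sources that blow up at the terminal time. It also allows the solution to attain the H\"older
exponent of the coefficients. The fundamental solution of the variable coefficient operator is never
constructed. We use the maximum principle and one bound on the Taylor remainder of a Gaussian
convolution.
\end{abstract}

\noindent\textbf{MSC}: 35B65, 35K65, 35K70

\section{Introduction}

Schauder theory for degenerate Kolmogorov operators requires no regularity of the coefficients in
time. A very complete result of this kind is due to Lucertini, Pagliarani and Pascucci \cite{LPP}.
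Their proof builds on the parametrix construction and the fine estimates of the fundamental solution
in \cite{LPP0}. The purpose of this article is to prove the same theorem from scratch by a much
shorter route.

The example to keep in mind is
\[
 \tfrac12\sigma^2(t,v,x)\,\p_{vv}+v\,\p_x+\p_t,\qquad (t,v,x)\in\R^3,
\]
which describes a particle whose velocity $v$ is driven by noise and whose position $x$ integrates
the velocity. In general, we fix $T>0$, integers $1\le d\le N$ and a constant $N\times N$ matrix $B$,
and we study $\Lo=\Ao+Y$, where
\[
 \Ao=\frac12\sum_{i,j=1}^d a_{ij}(t,x)\p_{ij}+\sum_{i=1}^d a_i(t,x)\p_i+a(t,x),
 \qquad Y=\p_t+\langle Bx,\nabla\rangle .
\]
The structural assumptions are the following.
\begin{itemize}
\item[\textbf{(H.1)}] For some $\mu\ge1$, the symmetric matrix $A=(a_{ij})$ satisfies
$\mu^{-1}I_d\le A(t,x)\le\mu I_d$ for a.e.\ $t$ and all $x\in\R^N$.
\item[\textbf{(H.2)}] The Lie algebra generated by $\p_1,\dots,\p_d,Y$ has rank $N+1$.
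\end{itemize}
Writing $\cS_t=\,]0,t[\,\times\R^N$, we consider the Cauchy problem
\begin{equation}\label{CP}
 \Lo u=f\ \text{ on }\cS_T,\qquad u(T,\cdot)=g\ \text{ on }\R^N .
\end{equation}

The existing proofs of Schauder estimates in this area fall roughly into three groups, according to
their main tool:
\begin{itemize}
\item \emph{the fundamental solution of $\Lo$}, as in \cite{LPP};
\item \emph{the explicit kernel of a frozen operator}, as in \cite{Lun,CHM,HWZ,BB,HW};
\item \emph{approximation by polynomials}, as in \cite{IM,DY,Loh}.
\end{itemize}
To our knowledge, \cite{LPP} contains the only earlier proof of the full statement. Our argument
combines the last two approaches. Section \ref{sec:lit} gives a comparison and says which ideas are
borrowed.

We freeze $\Ao$ along the integral curve of $Y$ through a given point, write Duhamel's formula, and
estimate the second order Taylor remainder of each term at that point. This single estimate controls
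all the spatial seminorms of $u$, in degenerate and non-degenerate directions alike. The freezing error
involves only the sup norms of $u$ and of its first two derivatives in $x_1,\dots,x_d$. By
interpolation it is sublinear in the norm we are estimating, so no smallness is needed. For
$g\in\bC^\beta$, the same interpolation reduces the time singularity of the error to
$(T-s)^{-1+\beta/(2+\alpha)}$. This is integrable if $\beta>0$; if $\beta=0$, we stop Duhamel's
formula halfway to $T$. Regularity along $Y$ follows by comparing two Taylor polynomials, and existence
by the method of continuity.

Section \ref{sec:schauder} recalls the function spaces, states the theorem and discusses earlier work.
Section \ref{sec:proof} contains the proof.

\section{Schauder estimates}\label{sec:schauder}

We split $x=(x',x'')\in\R^d\times\R^{N-d}$ and identify $\R^d$ with $\R^d\times\{0\}$. The symbols
$\nabla_d$, $\nabla_d^2$ and $\Delta_d$ stand for the gradient, Hessian and Laplacian in $x'$. We write
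$u(t)$ for $u(t,\cdot)$, $\|\cdot\|_\infty$ for the sup norm on $\R^N$, and $C_b$ for the bounded
continuous functions on $\R^N$. Norms of vector valued functions are summed over the components. By
$F\in L^1_{\rm loc}(]0,T[;C_b)$ we mean that $F$ is jointly measurable, $F(t)\in C_b$ for a.e.\ $t$,
and $t\mapsto\|F(t)\|_\infty$ is locally integrable.

\subsection{H\"older spaces}

As in \cite{LPP}, we work in coordinates in which (H.2) is expressed by the block form (see \cite{LP})
\begin{equation}\label{block}
 B=\begin{pmatrix}
 *&*&\cdots&*&*\\ B_1&*&\cdots&*&*\\ 0&B_2&\cdots&*&*\\
 \vdots&\vdots&\ddots&\vdots&\vdots\\ 0&0&\cdots&B_q&*
 \end{pmatrix}.
\end{equation}
Here $d=d_0\ge\dots\ge d_q\ge1$ sum to $N$, the $d_j\times d_{j-1}$ matrix $B_j$ has rank $d_j$, and
the blocks $*$ are arbitrary. Put $n_i=2j+1$ when the index $i$ lies in block number
$j\in\{0,\dots,q\}$, and let
\[
 |x|_B=\sum_{i=1}^N|x_i|^{1/n_i},\qquad D_r=\operatorname{diag}(r^{n_1},\dots,r^{n_N}).
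\]
Then $|x+y|_B\le|x|_B+|y|_B$ and $|D_rx|_B=r|x|_B$. Moreover,
\begin{equation}\label{small}
 |x'|\le|x|_B\quad\text{and}\quad|x''|\le|x|_B^3\qquad\text{if }|x|_B\le1 .
\end{equation}
The definitions below are those of \cite{LPP}.

\begin{definition}[\bf Anisotropic spaces]
Let $\bC^0=C_b$ and $\|v\|_0=\|v\|_\infty$. For $\theta\in\,]0,3]$, the space $\bC^\theta$ is defined
by the norm
\[
 \|v\|_\theta=\begin{cases}
 \|v\|_\infty+\sup\limits_{x,\;h\ne0}\dfrac{|v(x+h)-v(x)|}{|h|_B^\theta},&\theta\le1,\\[10pt]
 \|v\|_\infty+\|\nabla_dv\|_{\theta-1}
 +\sup\limits_{x,\;h\ne0,\;h'=0}\dfrac{|v(x+h)-v(x)|}{|h|_B^\theta},&\theta>1.
 \end{cases}
\]
For $\gamma\in[0,1[$, the space $L^\infty_{t,\gamma}(\bC^\theta)$ consists of the measurable functions
on $\cS_t$ for which
\[
 \|f\|_{L^\infty_{t,\gamma}(\bC^\theta)}=\sup_{0<s<t}(t-s)^\gamma\|f(s)\|_\theta<\infty .
\]
The index $\gamma$ is dropped when it is zero.
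\end{definition}

\begin{definition}[\bf Lie derivative]
We write $Yu=F$ on $\cS_t$ if $F\in L^1_{\rm loc}(]0,t[;C_b)$ and
\[
 u(s,e^{(s-\tau)B}x)-u(\tau,x)=\int_\tau^sF(\sigma,e^{(\sigma-\tau)B}x)\,d\sigma,
 \qquad s,\tau\in\,]0,t[,\ x\in\R^N .
\]
For $\theta\in\,]0,2]$, we denote by $\|u\|_{C^\theta_{Y,t}}$ the best constant $K$ in the inequality
$|u(s,e^{(s-\tau)B}x)-u(\tau,x)|\le K|s-\tau|^{\theta/2}$, over the same range of $s,\tau,x$.
\end{definition}

\begin{definition}[\bf Intrinsic spaces]\label{def:intr}
For $\alpha\in\,]0,1[$, the norms of $\bC_t^\alpha$, $\bC_t^{1+\alpha}$ and $\bC_t^{2+\alpha}$ are
\begin{align*}
 \|u\|_{\bC_t^{\alpha}}&=\|u\|_{L^\infty_t(\bC^{\alpha})}+\|u\|_{C^{\alpha}_{Y,t}},\\
 \|u\|_{\bC_t^{1+\alpha}}&=\|u\|_{L^\infty_t(\bC^{1+\alpha})}+\|\nabla_du\|_{\bC_t^{\alpha}}
   +\|u\|_{C^{1+\alpha}_{Y,t}},\\
 \|u\|_{\bC_t^{2+\alpha}}&=\|u\|_{L^\infty_t(\bC^{2+\alpha})}+\|\nabla_du\|_{\bC_t^{1+\alpha}}
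   +\|Yu\|_{L^\infty_t(\bC^{\alpha})}.
\end{align*}
\end{definition}

\subsection{Main result}

\begin{definition}[\bf Strong Lie solution]
A solution of \eqref{CP} is a continuous function $u$ on $]0,T]\times\R^N$ such that $u(T)=g$, the
derivatives $\nabla_du$ and $\nabla^2_du$ belong to $L^1_{\rm loc}(]0,T[;C_b)$, and $Yu=f-\Ao u$ on
$\cS_T$.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(H.1)} and {\rm(H.2)}. Let $\alpha\in\,]0,1[$ and
$a_{ij},a_i,a\in L^\infty_T(\bC^\alpha)$. Let $g\in\bC^\beta$ with $\beta\in[0,2+\alpha]$, and
$f\in L^\infty_{T,\gamma}(\bC^\alpha)$ with $\gamma\in[0,1[$. Then \eqref{CP} has exactly one bounded
strong Lie solution $u$, and
\begin{equation}\label{est}
 \|u\|_{\bC_t^{2+\alpha}}\le C\Big((T-t)^{-\frac{2+\alpha-\beta}{2}}\|g\|_\beta
 +(T-t)^{-\gamma}\|f\|_{L^\infty_{T,\gamma}(\bC^\alpha)}\Big),\qquad0<t<T .
\end{equation}
The constant $C$ depends only on $T,B,d,\mu,\alpha,\beta,\gamma$ and the $L^\infty_T(\bC^\alpha)$ norms
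of the coefficients.
\end{theorem}

\begin{remark}
In \cite{LPP} the coefficients belong to $L^\infty_T(\bC^{\bar\alpha})$ with $\alpha<\bar\alpha\le1$.
Since $\|v\|_\alpha\le3\|v\|_{\bar\alpha}$, Theorem \ref{main} contains the main theorem of that paper,
and it adds the case $\alpha=\bar\alpha<1$. The constant in \cite{LPP} also depends on $\mu$, as
specified in Section 3 there.
\end{remark}

\subsection{Comparison with the literature}\label{sec:lit}

In \cite{LPP} the solution is represented through the fundamental solution of $\Lo$, which is a
parametrix plus a remainder. Existence, Gaussian bounds and H\"older bounds for these kernels are taken
from \cite{LPP0}. Three potentials are then estimated one seminorm at a time, and the estimates are
assembled with the intrinsic Taylor formula of \cite{PPP}. None of these results is used here. The
condition $\alpha<\bar\alpha$, which makes the H\"older bounds on the remainder integrable in time,
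disappears with them.

The closest method to ours is that of Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}, from which we
take the Duhamel expansion around an operator frozen along the forward flow. Freezing along the flow
was used earlier by Krylov and Priola \cite{KP} for non-degenerate equations, and it appears in
\cite{HWZ} for nonlocal kinetic ones. The result of \cite{CHM} allows nonlinear drifts, which we do not
treat. It bounds the $L^\infty_T(\bC^{2+\alpha})$ norm when $\beta=2+\alpha$ and $\gamma=0$, with no
loss in the exponent. The proof uses Besov duality, a rescaling, an iteration over short time intervals
and the well-posedness of a martingale problem.

Biagi and Bramanti \cite{BB} assume that the blocks $*$ in \eqref{block} vanish, and Henderson and Wang
\cite{HW} prove interior estimates for the Langevin operator. Both first develop the theory for
coefficients depending only on time, and then perturb. Interpolation is also used in \cite{HW}, for the
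Landau equation, to obtain a time integrable bound on the Hessian. Dong and Yastrzhembskiy \cite{DY}
obtain global intrinsic estimates and solvability for the Langevin operator by Campanato's method,
without kernels.

Our other ingredients are classical. The description of H\"older norms by polynomial approximation goes
back to Campanato and underlies Safonov's proof of the Schauder estimates. See \cite{Kry} for this and
for the method of continuity, and \cite{IM,Loh} for kinetic versions. The dilation argument in Lemma
\ref{scal} comes from \cite{LP}. A maximum principle with time measurable coefficients is in \cite{KP}.
That time regularity comes for free was observed by Knerr \cite{Kne} in the parabolic case. What we
contribute is the way these tools are combined, in particular the proof of Proposition \ref{space},
which handles all spatial seminorms and all $\beta,\gamma$ in one computation.

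\section{Proof of Theorem \ref{main}}\label{sec:proof}

From now on, $C$ is a constant with the dependence stated in Theorem \ref{main}, and $O(X)$ is a
quantity bounded by $CX$. We set
\[
 \kappa=\frac{2+\alpha-\beta}{2},\qquad
 \omega(t)=(T-t)^{-\kappa}\|g\|_\beta+(T-t)^{-\gamma}\|f\|_{L^\infty_{T,\gamma}(\bC^\alpha)} .
\]
The function $\omega$ is nondecreasing. Since $\bC^\alpha$ is an algebra and
$\|\nabla_d^kv\|_\alpha\le C\|v\|_{2+\alpha}$ for $k=0,1,2$, we have
\begin{equation}\label{Abdd}
 \|\Ao u(t)\|_\alpha\le C\|u(t)\|_{2+\alpha}.
\end{equation}
We call the data $(f,g)$ \emph{smooth} if $f$ and $g$ have bounded $x$-derivatives of every order
$k\ge0$; no regularity in $t$ is required. The theorem follows from three propositions, which are
proved in Sections \ref{sec:prel}, \ref{sec:space} and \ref{sec:Y} respectively.

\begin{proposition}[\bf Maximum principle]\label{max}
Let $u$ be a bounded solution of \eqref{CP}, and let $\psi(x)=1+\eps|x|^2$ with $\eps\in[0,1]$. Then,
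with $C$ independent of $\eps$,
\[
 \|u(t)/\psi\|_\infty\le C\Big(\|g/\psi\|_\infty+\int_t^T\|f(s)\|_\infty\,ds\Big),\qquad0<t<T .
\]
\end{proposition}

\begin{proposition}[\bf Estimate in space]\label{space}
Let $u\in L^\infty_T(\bC^{2+\alpha})$ solve \eqref{CP} with smooth data. If $\beta>0$ or $f=0$, then
\begin{equation}\label{sp}
 \|u(t)\|_{2+\alpha}\le C\omega(t),\qquad0<t<T .
\end{equation}
\end{proposition}

\begin{proposition}[\bf Estimate along $Y$]\label{time}
Let $0<t\le T$, $u\in L^\infty_t(\bC^{2+\alpha})$ and $Yu\in L^\infty_t(\bC^\alpha)$. Then
\[
 \|u\|_{\bC_t^{2+\alpha}}\le C\big(\|u\|_{L^\infty_t(\bC^{2+\alpha})}
 +\|Yu\|_{L^\infty_t(\bC^\alpha)}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} (well-posedness)]
Uniqueness follows from Proposition \ref{max}. For existence, call $\Lo$ \emph{solvable} if \eqref{CP}
has a solution in $L^\infty_T(\bC^{2+\alpha})$ for all smooth data.

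\smallskip\noindent\emph{Step 1: if $\Lo$ is solvable, then for all data as in the theorem there is a
bounded solution, and it satisfies \eqref{sp}.}
Let $g_n$ and $f_n$ be standard mollifications in $x$ of $g$ and $f\mathbf 1_{\{t<T-1/n\}}$. These are
smooth data, and their norms in $\bC^\beta$ and $L^\infty_{T,\gamma}(\bC^\alpha)$ do not exceed those
of $g$ and $f$. Moreover, $g_n\to g$ boundedly and locally uniformly, and
$\int_0^T\|f_n(s)-f(s)\|_\infty ds\to0$.

Let $u_n$ be the sum of the solutions with data $(0,g_n)$ and $(f_n,0)$. Apply Proposition \ref{space}
to each of them, taking $\beta=2+\alpha$ for the second. This gives
$\|u_n(t)\|_{2+\alpha}\le C\omega(t)$. By Proposition \ref{max} with $\eps=0$, the $u_n$ are uniformly
bounded. By the same proposition with $\eps=1$, they converge uniformly on bounded subsets of
$]0,T]\times\R^N$. The limit $u$ is bounded and continuous, and $u(T)=g$. For each $t<T$, the
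Arzel\`a--Ascoli theorem shows that $\nabla_d^ku_n(t)\to\nabla_d^ku(t)$ locally uniformly for $k=1,2$.
Hence \eqref{sp} holds, and by dominated convergence the integral identity $Yu_n=f_n-\Ao u_n$ passes to
the limit.

\smallskip\noindent\emph{Step 2: $\Lo_0=\frac12\Delta_d+Y$ is solvable.}
Let $S_s\varphi(x)=\int\varphi(e^{sB}x+y)\,\mathcal N_s(dy)$, where $\mathcal N_s$ is the centred
Gaussian measure with covariance $\int_0^se^{\sigma B}\operatorname{diag}(I_d,0)e^{\sigma B^*}d\sigma$.
For smooth data, the function
\[
 u(t)=S_{T-t}g-\int_t^TS_{s-t}f(s)\,ds
\]
is continuous and has bounded $x$-derivatives of every order. Let $x_t=e^{tB}x$, and let $\varphi$ be
$g$ or $f(s)$. In $S_{s-t}\varphi(x_t)$ only the covariance depends on $t$, and differentiating it gives
\[
 S_{s-t}\varphi(x_t)=\varphi(x_s)+\int_t^s\tfrac12(\Delta_dS_{s-\sigma}\varphi)(x_\sigma)\,d\sigma .
\]
By Fubini's theorem, $u(t,x_t)=g(x_T)+\int_t^T(\frac12\Delta_du-f)(\sigma,x_\sigma)\,d\sigma$. Thus
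$\Lo_0u=f$ and $u(T)=g$.

\smallskip\noindent\emph{Step 3: $\Lo$ is solvable.}
The operators $\Lo_\lambda=(1-\lambda)\Lo_0+\lambda\Lo$, $0\le\lambda\le1$, satisfy our assumptions
uniformly in $\lambda$. Suppose that $\Lo_\lambda$ is solvable, and fix smooth data. Given $v$ in the
Banach space $L^\infty_T(\bC^{2+\alpha})$, let $u$ be the bounded solution of
\[
 \Lo_\lambda u=f+(\lambda-\lambda')(\Ao-\tfrac12\Delta_d)v,\qquad u(T)=g .
\]
By \eqref{Abdd} and Step 1 with $\beta=2+\alpha$ and $\gamma=0$, the map $v\mapsto u$ sends this space
into itself and has Lipschitz constant $C|\lambda-\lambda'|$. If $|\lambda-\lambda'|\le1/(2C)$, it has a
fixed point, so $\Lo_{\lambda'}$ is solvable. We reach $\Lo_1=\Lo$ from $\Lo_0$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (estimate \eqref{est})]
For $0<s<t$, the bounds \eqref{sp} and \eqref{Abdd} and the equation $Yu=f-\Ao u$ give
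$\|u(s)\|_{2+\alpha}+\|Yu(s)\|_\alpha\le C\omega(s)\le C\omega(t)$. Now apply Proposition \ref{time}.
\end{proof}

\subsection{Preliminary results}\label{sec:prel}

\begin{proof}[Proof of Proposition \ref{max}]
It suffices to treat $\eps>0$ and then let $\eps\to0$. We have $|Y\psi|+|\Ao\psi|\le C\psi$, uniformly
in $\eps$. The function $u/\psi$ is continuous and vanishes as $|x|\to\infty$, uniformly in $t$. Hence
$M(t)=\max_x|u(t,x)|/\psi(x)$ is attained, and $M$ is continuous on $]0,T]$. Comparing values of
$u/\psi$ along the integral curves of $Y$, we get
\[
 |M(s)-M(t)|\le\int_t^s\big(\|Yu(\sigma)\|_\infty+C\|u(\sigma)\|_\infty\big)\,d\sigma,\qquad0<t<s<T,
\]
so $M$ is locally absolutely continuous on $]0,T[$.

For every closed ball $K$, the map $t\mapsto Yu(t,e^{tB}\cdot)$ is locally integrable with values in
the separable space $C(K)$. By Lebesgue's differentiation theorem, for a.e.\ $t$ the derivative of $u$
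along the integral curve through $(t,x)$ exists and equals $(f-\Ao u)(t,x)$ \emph{for every $x$}. Fix
such a $t$ at which, in addition, $M'(t)$ exists, (H.1) holds and $u(t)$ is $C^2$ in $x'$. Changing the
signs of $u$ and $f$ if necessary, choose $x$ with $u(t,x)=M(t)\psi(x)$. The function $u-M\psi$ is
nonpositive on $\cS_T$ and vanishes at $(t,x)$. At that point, therefore, $Y(u-M\psi)=0$ and
$\Ao(u-M\psi)\le0$, so that
\[
 f\le M'\psi+M\Lo\psi\le(M'+CM)\psi .
\]
As $\psi\ge1$, we obtain $-M'(t)\le CM(t)+\|f(t)\|_\infty$ for a.e.\ $t$. Gronwall's lemma concludes
the proof.
\end{proof}

The next lemma is the only place where the form \eqref{block} of $B$ is used.

\begin{lemma}[\bf Scaling]\label{scal}
Let $0<r\le1+\sqrt T$ and $\hat B_r=r^2D_r^{-1}BD_r$, so that
$e^{\sigma r^2B}D_r=D_re^{\sigma\hat B_r}$. Then $\|\hat B_r\|\le C$, and
\begin{gather}
 |e^{sB}z|_B\le Cr\qquad\text{if }|z|_B\le r\text{ and }0\le s\le r^2,\label{flow}\\
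 \int_0^1\big|(e^{-\sigma\hat B_r^*}\xi)'\big|^2d\sigma\ge C^{-1}|\xi|^2,\qquad\xi\in\R^N.\label{kal}
\end{gather}
\end{lemma}

\begin{proof}
The block $(j,l)$ of $\hat B_r$ is that of $B$ multiplied by $r^{2(l-j+1)}$, and it vanishes for
$l<j-1$. So $\hat B_r$ extends continuously to $r=0$, and it always has the form \eqref{block} with the
same $B_1,\dots,B_q$. This gives $\|\hat B_r\|\le C$, and \eqref{flow} follows from
$e^{sB}z=D_re^{(s/r^2)\hat B_r}D_r^{-1}z$.

By compactness, \eqref{kal} holds if the integral is nonzero for all $r\in[0,1+\sqrt T]$ and $|\xi|=1$.
If it were zero, differentiation at $\sigma=0$ would give $((\hat B_r^*)^j\xi)'=0$ for all $j\ge0$. But
if $\xi^{(j)}$ is the first nonzero block of $\xi$, then
$((\hat B_r^*)^j\xi)'=B_1^*\cdots B_j^*\xi^{(j)}\ne0$, because each $B_i^*$ is injective.
\end{proof}

We turn to Taylor polynomials. Let $v\in\bC^\theta$ with $0\le\theta\le2+\alpha$. Let $Q$ consist of
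the terms of degree less than $\theta$ in the Taylor expansion of $v$ at $x$ in the variables $x'$ (so
$Q=0$ if $\theta=0$). Its coefficients are bounded by $\|v\|_\theta$, and
\begin{equation}\label{tay}
 |v(x+z)-Q(z')|\le C\|v\|_\theta|z|_B^\theta,\qquad z\in\R^N .
\end{equation}
For $\theta\le1$ this is the definition of the norm. For $\theta>1$, the last term of the norm lets us
replace $z$ by $(z',0)$, and then Taylor's formula in $\R^d$ applies. We set
\begin{gather*}
 \Tay_xv(z)=v(x)+\langle\nabla_dv(x),z'\rangle+\tfrac12\langle\nabla_d^2v(x)z',z'\rangle,\\
 [v]=\sup_{x,\;0<|z|_B\le1}\frac{|v(x+z)-\Tay_xv(z)|}{|z|_B^{2+\alpha}},\qquad
 \|v\|_*=\sum_{k=0}^2\|\nabla_d^kv\|_\infty .
\end{gather*}
By \eqref{tay}, $[v]\le C\|v\|_{2+\alpha}$. For the converse, note that all norms on the polynomials
$Q$ of degree at most two on $\R^d$ are equivalent. After scaling, this gives
\begin{equation}\label{pol}
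 r^k|\nabla^kQ(0)|\le C\sup_{\zeta\in\R^d,\ |\zeta|_B\le r}|Q(\zeta)|,\qquad k=0,1,2,\quad r>0 .
\end{equation}

\begin{lemma}\label{norm}
Let $v\in\bC^{2+\alpha}$ and $\nu=\frac{2}{2+\alpha}$. Then
\[
 \|v\|_*\le C\|v\|_\infty^{1-\nu}\|v\|_{2+\alpha}^\nu,\qquad
 \|v\|_{2+\alpha}\le C\big(\|v\|_\infty+[v]\big).
\]
\end{lemma}

\begin{proof}
For $0<r\le1$, \eqref{pol} with $Q=\Tay_xv$ gives $\|v\|_*\le Cr^{-2}(\|v\|_\infty+r^{2+\alpha}[v])$.
The choice $r^{2+\alpha}=\|v\|_\infty/\|v\|_{2+\alpha}$ proves the first inequality.

The choice $r=1$ gives $\|v\|_*\le C(\|v\|_\infty+[v])$. This bounds the sup norms in
$\|v\|_{2+\alpha}$, as well as the difference quotients with $|h|_B>\frac12$. Now let
$r=|h|_B\le\frac12$ and
\[
 Q(\zeta)=\Tay_{x+h}v(\zeta)-\Tay_xv(h+\zeta).
\]
Both terms approximate $v(x+h+\zeta)$, so $|Q(\zeta)|\le C[v]r^{2+\alpha}$ for $|\zeta|_B\le r$. We
have $\nabla^kQ(0)=\nabla_d^kv(x+h)-\nabla_d^kv(x)$ for $k=2$, and also for $k=0,1$ when $h'=0$. These
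are exactly the differences that occur in $\|v\|_{2+\alpha}$, and \eqref{pol} bounds them by
$C[v]r^{2+\alpha-k}$.
\end{proof}

\subsection{H\"older estimates in space}\label{sec:space}

Fix $(t,x)\in\cS_T$ and put $x_s=e^{(s-t)B}x$. Let $\bar\Ao$ be the operator $\Ao$ with the
coefficients $\bar a_{ij}(s)=a_{ij}(s,x_s)$, $\bar a_i(s)=a_i(s,x_s)$ and $\bar a(s)=a(s,x_s)$. Let
$E_1(s),\dots,E_d(s)$ be the first $d$ columns of $e^{(t-s)B}$. For $t<s\le T$, let $p_s$ be
$\exp\int_t^s\bar a$ times the Gaussian density on $\R^N$ with mean and covariance
\[
 \int_t^s\sum_{i}\bar a_iE_i\,d\sigma\qquad\text{and}\qquad
 \int_t^s\sum_{i,j}\bar a_{ij}E_iE_j^*\,d\sigma .
\]
To see that this density exists, and to estimate it, put $\rho=\sqrt{s-t}$. Then
$\rho D_\rho^{-1}E_i(t+\sigma\rho^2)$ is the $i$-th column of $e^{-\sigma\hat B_\rho}$. By (H.1) and
Lemma \ref{scal}, the image of the Gaussian law under $D_\rho^{-1}$ has mean $O(\rho)$ and covariance
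between $C^{-1}I_N$ and $CI_N$. Hence $\tilde p_s(y)=p_s(D_\rho y)\det D_\rho$ satisfies
\begin{equation}\label{gauss}
 |\nabla^k\tilde p_s(y)|\le Ce^{-|y|^2/C},\qquad0\le k\le3 .
\end{equation}
We define
\[
 P_s\varphi(z)=\int_{\R^N}\varphi\big(e^{(s-t)B}(z+y)\big)\,p_s(y)\,dy,\qquad\Rem w=w-\Tay_0w .
\]

\begin{lemma}[\bf Duhamel's formula]\label{duh}
Let $u$ be as in Proposition \ref{space}, and let $F_s(y)=\big(f+(\bar\Ao-\Ao)u\big)(s,x_s+y)$. Then,
for $t<\tau\le T$,
\begin{equation}\label{duhamel}
 u(t,x+z)=P_\tau\big[u(\tau,x_\tau+\cdot)\big](z)-\int_t^\tau P_sF_s(z)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $v(s,y)=u(s,x_s+e^{(s-t)B}(z+y))$. It is Lipschitz in $s$, uniformly in $y$. Its derivative
$\p_sv$ and its directional derivatives $\p_{E_i}v$ and $\p_{E_i}\p_{E_j}v$ in $y$ are $Yu$, $\p_iu$
and $\p_{ij}u$, evaluated at the same point as $u$. Taking the Fourier transform shows that, for
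a.e.\ $s$,
\[
 \p_sp_s=\frac12\sum_{i,j}\bar a_{ij}\,\p_{E_i}\p_{E_j}p_s-\sum_i\bar a_i\,\p_{E_i}p_s+\bar a\,p_s .
\]
So $I(s)=\int v(s,y)p_s(y)\,dy$ is locally Lipschitz on $]t,\tau[$. Since $Yu+\bar\Ao u=f+(\bar\Ao-\Ao)u$,
integration by parts gives $I'(s)=P_sF_s(z)$ a.e. Finally, $u$ is bounded and continuous, so
$I(s)\to u(t,x+z)$ as $s\downarrow t$ and $I(s)\to I(\tau)$ as $s\uparrow\tau$.
\end{proof}

\begin{lemma}[\bf Taylor remainder of a Gaussian convolution]\label{key}
Let $0\le\theta\le2+\alpha$, and let $\varphi$ be measurable with $|\varphi(y)|\le|y|_B^\theta$ on
$\R^N$. Put $w=P_s\varphi$ and $\rho=\sqrt{s-t}$. Then $|\nabla_d^kw(0)|\le C\rho^{\theta-k}$ for
$k=0,1,2$ and, for $r=|z|_B\le1$,
\[
 |\Rem w(z)|\le C\rho^\theta\begin{cases}(r/\rho)^3,&r\le\rho,\\
 (r/\rho)^{\max\{2,\theta\}},&r\ge\rho.\end{cases}
\]
In particular, $|\Rem w(z)|\le C\rho^{\theta-2-\alpha}r^{2+\alpha}$.
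\end{lemma}

\begin{proof}
A change of variables gives
\[
 w(D_\rho\xi)=\int\varphi\big(D_\rho e^{\hat B_\rho}y\big)\,\tilde p_s(y-\xi)\,dy,\qquad
 \big|\varphi\big(D_\rho e^{\hat B_\rho}y\big)\big|\le C\rho^\theta(1+|y|)^3 .
\]
By \eqref{gauss}, the derivatives of $\xi\mapsto w(D_\rho\xi)$ up to order three are $O(\rho^\theta)$
for $|\xi|\le1$. This proves the bounds on $\nabla_d^kw(0)$.

If $r\le\rho$, take $\xi=D_\rho^{-1}z$, so that $|\xi|_B=r/\rho\le1$. Taylor's formula and
\eqref{small} give
\[
 |\Rem w(z)|\le C\rho^\theta\big(|\xi''|+|\xi'|^3\big)\le C\rho^\theta(r/\rho)^3 .
\]
If $r\ge\rho$, we bound the two terms of $\Rem w$ separately. The derivative bounds give
$|\Tay_0w(z)|\le C\rho^\theta(r/\rho)^2$, while by \eqref{flow}
\[
 |w(z)|\le\int\big|e^{\rho^2B}z+D_\rho e^{\hat B_\rho}y\big|_B^\theta\,\tilde p_s(y)\,dy
 \le Cr^\theta\int(1+|y|)^3\tilde p_s(y)\,dy\le Cr^\theta .\qedhere
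\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{space}]
By Proposition \ref{max}, $\sup_{\cS_T}|u|\le C\omega(t)$ for every $t$. We may therefore assume that
the data are not both zero. Then $\inf\omega>0$, and
\[
 W=\sup_{0<t<T}\frac{\|u(t)\|_{2+\alpha}}{\omega(t)}<\infty .
\]
We shall prove that $W\le C(1+W^\nu)$. Since $\nu<1$, this implies $W\le C$. Fix $(t,x)\in\cS_T$ and
$z$ with $0<r=|z|_B\le1$. We use \eqref{duhamel} with
\[
 \tau=T\quad\text{if }\beta>0,\qquad\tau=\frac{t+T}{2}\quad\text{if }\beta=0 .
\]
In both cases $\|u(\tau)\|_\beta\le C\|g\|_\beta$. For $\beta=0$ this is Proposition \ref{max}, because
then $f=0$.

\smallskip\noindent\emph{The terminal term.}
By \eqref{tay}, $u(\tau,x_\tau+\cdot)=Q+\varphi$, where $|\varphi(y)|\le C\|g\|_\beta|y|_B^\beta$ and
$Q$ is a polynomial of degree at most two with coefficients $O(\|g\|_\beta)$. The function $P_\tau Q$
is again such a polynomial, now in all $N$ variables. Each monomial of $\Rem P_\tau Q$ contains a
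component of $z''$, so $|\Rem P_\tau Q(z)|\le C\|g\|_\beta r^3$ by \eqref{small}. We apply Lemma
\ref{key} to $\varphi$, with $\theta=\beta$ and $\rho^2=\tau-t\ge(T-t)/2$, and obtain
\begin{equation}\label{term}
 \big|\Rem P_\tau[u(\tau,x_\tau+\cdot)](z)\big|\le C(T-t)^{-\kappa}\|g\|_\beta\,r^{2+\alpha}
 \le C\omega(t)\,r^{2+\alpha}.
\end{equation}

\noindent\emph{The integral term.}
For $t<s<T$ let $\Lambda(s)=\frac{T-t}{T-s}\ge1$. Then $\|f(s)\|_\alpha\le\Lambda^\gamma\omega(t)$ and
$\omega(s)\le\Lambda^{\max\{\kappa,\gamma\}}\omega(t)$. By Lemma \ref{norm},
$\|u(s)\|_*\le C\omega(t)^{1-\nu}(W\omega(s))^\nu$. The coefficients of $\bar\Ao-\Ao$ at $(s,x_s+y)$
are $O(|y|_B^\alpha)$. Therefore
\[
 |F_s(y)-F_s(0)|\le C\big(\|f(s)\|_\alpha+\|u(s)\|_*\big)|y|_B^\alpha
 \le C(1+W^\nu)\,\omega(t)\,\Lambda(s)^\delta\,|y|_B^\alpha,
\]
where
\[
 \delta=\max\{\gamma,\nu\kappa\}=\max\Big\{\gamma,\ 1-\frac{\beta}{2+\alpha}\Big\}\le1 .
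\]
Note that $\delta<1$ if $\beta>0$. Since $\Rem P_s$ annihilates constants, Lemma \ref{key} with
$\theta=\alpha$ yields
\[
 |\Rem P_sF_s(z)|\le C(1+W^\nu)\,\omega(t)\,\Lambda(s)^\delta H(s),\qquad
 H(s)=\min\Big\{r^2(s-t)^{\frac{\alpha-2}{2}},\ r^3(s-t)^{\frac{\alpha-3}{2}}\Big\}.
\]
For $s\le\frac{t+T}{2}$ we use $\Lambda(s)\le2$ and
\[
 \int_t^\infty H(s)\,ds=\Big(\frac2\alpha+\frac{2}{1-\alpha}\Big)r^{2+\alpha}.
\]
Values $s>\frac{t+T}{2}$ occur only if $\beta>0$. For them we use
\[
 H(s)\le\frac{r^{2+\alpha}}{s-t}\le\frac{2r^{2+\alpha}}{T-t},\qquad
 \int_t^T\Lambda(s)^\delta ds=\frac{T-t}{1-\delta}.
\]
Altogether,
\begin{equation}\label{source}
 \int_t^\tau|\Rem P_sF_s(z)|\,ds\le C(1+W^\nu)\,\omega(t)\,r^{2+\alpha}.
\end{equation}

\noindent\emph{Conclusion.}
By Lemma \ref{key}, the coefficients of $\Tay_0P_sF_s$ are bounded by a multiple of
$(s-t)^{\alpha/2-1}$, so they are integrable on $]t,\tau[$. Thus
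\[
 \Tay_0P_\tau[u(\tau,x_\tau+\cdot)]-\int_t^\tau\Tay_0P_sF_s\,ds
\]
is a polynomial in $z'$ of degree at most two. By \eqref{duhamel}, \eqref{term} and \eqref{source}, it
differs from $u(t,x+z)$ by at most $C(1+W^\nu)\omega(t)|z|_B^{2+\alpha}$ for $|z|_B\le1$. By uniqueness
of Taylor expansions, it equals $\Tay_xu(t)$. As $x$ is arbitrary, $[u(t)]\le C(1+W^\nu)\omega(t)$, and
Lemma \ref{norm} gives $W\le C(1+W^\nu)$.
\end{proof}

\subsection{H\"older estimates along $Y$}\label{sec:Y}

\begin{proof}[Proof of Proposition \ref{time}]
Let $K=\|u\|_{L^\infty_t(\bC^{2+\alpha})}+\|Yu\|_{L^\infty_t(\bC^\alpha)}$. By Definition
\ref{def:intr}, only $\|\nabla_du\|_{C^{1+\alpha}_{Y,t}}$ and $\|\nabla_d^2u\|_{C^\alpha_{Y,t}}$ remain
to be bounded. Let $0<\tau<s<t$, $r=\sqrt{s-\tau}$ and $y=e^{r^2B}x$. Take $\zeta\in\R^d$ with
$|\zeta|_B\le r$.

Integrate $Yu$ from time $\tau$ to time $s$ along the curves starting at $x+\zeta$ and at $x$. By
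\eqref{flow}, the two integrands differ by $O(Kr^\alpha)$. Hence
\[
 u(s,y+e^{r^2B}\zeta)-u(\tau,x+\zeta)=u(s,y)-u(\tau,x)+O(Kr^{2+\alpha}).
\]
By \eqref{tay} and \eqref{flow}, we may replace the two terms on the left by their Taylor polynomials
at $y$ and at $x$, with an error $O(Kr^{2+\alpha})$. Since $|e^{r^2B}\zeta-\zeta|\le Cr^3$, we also
have $\Tay_yu(s)(e^{r^2B}\zeta)=\Tay_yu(s)(\zeta)+O(Kr^3)$. As $r\le\sqrt T$, it follows that
\[
 Q(\zeta):=\Tay_yu(s)(\zeta)-\Tay_xu(\tau)(\zeta)-u(s,y)+u(\tau,x)=O(Kr^{2+\alpha}).
\]
Now \eqref{pol} gives
\[
 \big|\nabla_d^ku(s,e^{(s-\tau)B}x)-\nabla_d^ku(\tau,x)\big|\le CK(s-\tau)^{\frac{2+\alpha-k}{2}},
 \qquad k=1,2,
\]
which are the two required bounds.
\end{proof}

\end{document}
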